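\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\FF}{{\mathbf F}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fq}{{\mathfrak q}}
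\newcommand{\Qpbar}{\overline{\QQ}_p}

\begin{document}

\title[Artin's conjecture for norm-homogeneous forms]{Lubin--Tate groups
and Artin's conjecture for norm-homogeneous forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11D88, 11E76, 11E95; Secondary 11D72, 11S31, 14L05}

\begin{abstract}
We prove a Chevalley theorem modulo high powers of $p$, in which the
cost of a congruence is linear in the exponent, and apply it to
Artin's conjecture on $p$-adic forms. Forms of degrees $d_1,\dots,d_r$
over a $p$-adic field $K$ are shown to have a common nontrivial zero
as soon as they are affine-linear along a subspace of dimension
greater than $d_1+\dots+d_r$. This subspace need only be defined over
the algebraic closure of $K$. It follows that Artin's bound $rd^2$ is
correct, and attained, for systems of $r$ forms satisfying
$F(\lambda x)=\Nm_{E/K}(\lambda)F(x)$, in every degree $d=[E:K]$, for
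every $r$ and for every $p$. The corresponding sharp bounds hold over
function fields over $K$. The proof replaces residue classes by torsion
points of a Lubin--Tate group.
\end{abstract}

\maketitle

\tableofcontents

\subsection*{R\'esum\'e}
On d\'emontre un th\'eor\`eme de Chevalley modulo de grandes puissances
de $p$, dans lequel le co\^ut d'une congruence cro\^it lin\'eairement
avec l'exposant. On en d\'eduit que la borne conjectur\'ee par Artin est
exacte, en tout degr\'e et sur tout corps $p$-adique, pour les
syst\`emes de formes v\'erifiant $F(\lambda x)=\Nm_{E/K}(\lambda)F(x)$.
La d\'emonstration utilise les points de torsion d'un groupe de
Lubin--Tate.

\section{Introduction}

This paper contains a Chevalley theorem for congruences modulo high
powers of $p$ (Theorem~\ref{thm:cong}), a geometric criterion for
$p$-adic forms to have a common zero (Theorem~\ref{thm:zero}), and, as
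an application, a proof of Artin's conjecture for systems of
norm-homogeneous forms of any degree (Theorem~\ref{thm:artin}). None of
these results restricts the prime, the ramification or the number of
equations. By a $p$-adic field we mean a finite extension of $\QQ_p$.

In Section~\ref{sec:integral} we identify the residue classes modulo
$p^k$ in an auxiliary $p$-adic field with the $p^k$-torsion points of a
Lubin--Tate group, and we call a function of these classes integral if
it comes from a power series with integral coefficients. Weierstrass
division shows that an integral function with small support is highly
divisible by $p$, cf.~Proposition~\ref{prop:support}.

The second ingredient is a supply of integral functions. In
Section~\ref{sec:det} we show that an additive character evaluated at a
determinant is integral, and in Section~\ref{sec:multiaffine} we extend
this to all polynomials of degree at most one in each Galois conjugate
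of the variables. The two ingredients are combined in
Section~\ref{sec:chevalley}, and the applications are in
Section~\ref{sec:artin}.

\subsection{} Artin conjectured that forms of degrees $d_1,\dots,d_r$ in
more than $d_1^2+\dots+d_r^2$ variables over a $p$-adic field have a
common nontrivial zero. Lang \cite{Lang} proved the analogue over
$\FF_q((t))$ by looking for polynomial solutions and applying
Chevalley's theorem \cite{Chev} to their coefficients. Over $\ZZ_p$,
carrying destroys this argument: the degree of the $k$-th digit of a
form, as a polynomial in the digits of the variables, grows
exponentially with $k$.

Ax and Kochen \cite{AK} transferred Lang's theorem to $\QQ_p$ for all
$p$ outside a finite set, which depends on the degrees and on $r$.
Exceptions do occur. Terjanian \cite{Ter} found a quartic form in $18$
variables with no nontrivial zero over $\QQ_2$, and Arkhipov and
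Karatsuba \cite{ArK} showed that no fixed power of the degree can
replace its square.

There remains the problem of finding the classes of forms for which
Artin's bound is right at every prime. The classical cases are one
quadratic form, two quadratic forms and one cubic form, see
\cite{HBsurvey}. Over $\QQ_p$, Davenport and Lewis \cite{DL} proved the
conjecture for one diagonal form of any degree, and Br\"udern and Robert
\cite{BR} for its hyperplane sections, while Wooley \cite{Woo} showed
that it fails for systems of diagonal forms of differing degrees.
Systems of many forms are difficult even in low degree. For $r$
quadratic forms, Leep \cite{Leep} obtained a bound quadratic in $r$, and
Heath-Brown \cite{HB} obtained Artin's bound when the residue field has
at least $(2r)^r$ elements. For $r$ cubic forms and $p\geq5$, a bound
quadratic in $r$ is due to Dietmann \cite{Die}.

\subsection{} Here is the class of forms that we treat. Let $K$ be a
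$p$-adic field and let $E/K$ be any field extension of degree $d$. We
regard $E^m$ as a $K$-vector space of dimension $dm$, and we call a form
$F\colon E^m\to K$ with coefficients in $K$ \emph{norm-homogeneous} if
\begin{equation}\label{eq:normhom}
F(\lambda x)=\Nm_{E/K}(\lambda)\,F(x)\qquad(\lambda\in E,\ x\in E^m).
\end{equation}
Such a form has degree $d$, and these forms make up a $K$-vector space
of dimension $m^d$. For $d=2$ they are the Hermitian forms. In any
degree they include all linear combinations of norms of $E$-linear
forms, and the reduced norm of a central simple algebra of degree $d$
containing $E$. The reduced norms of division algebras are the standard
examples showing that Artin's bound could not be lowered.

In Theorem~\ref{thm:fields} we prove a generalization of the following
statement.

\begin{thm}\label{thm:artin}
Let $K$ be a $p$-adic field, let $E/K$ be a field extension of degree
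$d$, and let $r\geq1$.
\begin{itemize}
\item[(i)] If the number $dm$ of variables is greater than $rd^2$, then
any $r$ norm-homogeneous forms on $E^m$ have a common nontrivial zero.
\item[(ii)] If $dm=rd^2$, then there are $r$ norm-homogeneous forms on
$E^m$ with no common nontrivial zero.
\end{itemize}
\end{thm}

The only consequence of (\ref{eq:normhom}) that is used for (i) is that,
over the algebraic closure of $K$, the forms are linear in a block of
$m$ variables. Theorem~\ref{thm:zero} is stated under a hypothesis of
this kind, and it allows differing degrees. Our results do not decide
Artin's conjecture for arbitrary systems of quadratic or cubic forms;
Remark~\ref{rem:limits} explains why.

\subsection{} The argument follows the outline of Chevalley's
\cite{Chev}. One writes the characteristic function of the set of
solutions in two ways and compares them, with divisibility by $p$ in
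place of the degree. Lemma~\ref{lem:lagrange} is the interpolation
argument familiar from \cite{Chev} and \cite{Alon}. Encoding
$\ZZ/p^k\ZZ$ multiplicatively goes back at least to Olson \cite{Ols},
and a polynomial method on $p$-power roots of unity was used by Arsovski
\cite{Ars}; this is the case of the multiplicative group. The use of a
determinant in Proposition~\ref{prop:support} is the usual comparison of
a Fitting ideal with an annihilator, as in \cite{DRS}.
Proposition~\ref{prop:det} is a form of the known determinant morphism
for one-dimensional $p$-divisible groups, see Hedayatzadeh \cite{Hed}
and Scholze and Weinstein \cite{SW}. We include a direct proof of the
version that we need, valid for all $p$.

\section{Integral functions on torsion points}\label{sec:integral}

In this section we introduce the rings of integral functions and prove
the lower bound for their divisibility.

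Let $\CC_p$ be the completion of an algebraic closure $\Qpbar$ of
$\QQ_p$, let $\cO$ be its valuation ring, and normalize the valuation by
$\ord p=1$. Fix a character $\psi\colon\QQ_p\to\cO^\times$ with kernel
$\ZZ_p$. Throughout Sections~\ref{sec:integral}--\ref{sec:multiaffine},
$L\subset\Qpbar$ is a finite Galois extension of $\QQ_p$ of degree
$h\geq2$, with valuation ring $\cO_L$, and $\Tr=\Tr_{L/\QQ_p}$.

Let $G$ be a Lubin--Tate formal group for $L$, see \cite{LT1}. It is a
one-dimensional formal group of height $h$ over $\cO_L$, with
endomorphisms $[a](X)=aX+\cdots$ for $a\in\cO_L$. Its torsion points in
the maximal ideal of $\cO$ form an $\cO_L$-module isomorphic to
$L/\cO_L$. Fix an isomorphism $\iota$ from $L/\cO_L$ onto this module,
and put
$$
t_k(z):=\iota(z/p^k)\qquad(z\in\cO_L,\ k\geq1).
$$
We apply $t_k$ to tuples coordinatewise. By Weierstrass preparation,
$[p^k](X)$ is the product of a unit of $\cO_L[[X]]$ and a distinguished
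polynomial $P_k$ of degree $p^{kh}$. The roots of $P_k$ are the $p^{kh}$
distinct elements $t_k(z)$, for $z\in\cO_L/p^k\cO_L$, and
\begin{equation}\label{eq:deriv}
\ord P_k'(0)=k.
\end{equation}

\begin{defn}\label{def:integral}
A function $g\colon\cO_L^n\to\cO$ is \emph{integral of level $k$} if
there is a power series $\Phi\in\cO[[X_1,\dots,X_n]]$ with
$g(z)=\Phi(t_k(z))$ for all $z$. These functions form an $\cO$-algebra,
denoted by $\cA_k(n)$.
\end{defn}

\begin{rem}\label{rem:subst}
Since $t_k(az)=[a](t_k(z))$, an integral function of level $k$ remains
so when each of its arguments is replaced either by a constant in
$\cO_L$, or by $az_j$, where $a\in\cO_L$ and $z_j$ is a variable.
\end{rem}

\begin{lem}\label{lem:lagrange}
If $g\in\cA_k(n)$ vanishes outside $p^k\cO_L^n$, then
$\ord g(0)\geq nk$.
\end{lem}

\begin{proof}
The ring $\cO$ is $p$-adically complete, so we can apply Weierstrass
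division by $P_k(X_1),\dots,P_k(X_n)$ in turn. Thus $g$ is represented
by a polynomial $\Phi$ over $\cO$ of degree less than $p^{kh}$ in each
variable. The polynomial
$$
\frac{g(0)}{P_k'(0)^n}\prod_{j=1}^n\frac{P_k(X_j)}{X_j}
$$
satisfies the same bounds on the degrees, and it takes the same values
as $\Phi$ at all $n$-tuples of roots of $P_k$. Hence it equals $\Phi$.
Its leading coefficient $g(0)/P_k'(0)^n$ therefore lies in $\cO$, and
(\ref{eq:deriv}) gives the result.
\end{proof}

Additive characters provide the first examples of integral functions.

\begin{lem}\label{lem:char}
There is a power series $\chi(X)=1+\Omega X+\cdots$ in $\cO[[X]]$, with
$\Omega\neq0$, such that $\chi(\iota(w))=\psi(\Tr w)$ for all $w\in L$.
\end{lem}

\begin{proof}
By Cartier duality, every homomorphism from the group of torsion points
of $G$ to the group of $p$-power roots of unity is induced by a
homomorphism over $\cO$ from $G$ to the formal multiplicative group, see
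\cite[\S4]{Tate} or \cite[\S3]{ST}. Apply this to the character
$w\mapsto\psi(\Tr w)$ of $L/\cO_L$. This character is nontrivial. A
nontrivial homomorphism of one-dimensional formal groups in
characteristic zero has a nonzero linear term, so $\Omega\neq0$.
\end{proof}

The next proposition extends Lemma~\ref{lem:lagrange} to larger
supports. It is essential that the constant $c_1$ depends on neither $s$
nor $k$, and that $\tau$ need not be injective.

\begin{prop}\label{prop:support}
Let $(e_{ij})$ be an $N\times n$ matrix over $\cO_L$ of rank $n$, and
define $\tau\colon\cO_L^n\to\ZZ_p^N$ by
$$
\tau_i(z)=\Tr\Big(\sum_{j=1}^n e_{ij}z_j\Big),\qquad i=1,\dots,N.
$$
There is a constant $c_1$ with the following property. If
$1\leq s\leq k$, and if $g\in\cA_k(n)$ vanishes at every $z$ with
$\tau(z)\notin p^s\ZZ_p^N$, then
$$
\ord g(0)\geq ns-c_1 .
$$
\end{prop}

\begin{proof}
We may suppose that $e:=\det(e_{ij})_{1\leq i,j\leq n}$ is nonzero. For
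$i=1,\dots,n$ put
$$
Y_i(X):=\prod_{j=1}^n\chi\big([p^{k-s}e_{ij}](X_j)\big)-1
\ \in\ \cO[[X_1,\dots,X_n]].
$$
By Lemma~\ref{lem:char},
\begin{equation}\label{eq:Y}
Y_i(t_k(z))=\psi(\tau_i(z)/p^s)-1 .
\end{equation}
Since $Y_i(0)=0$, we can write $Y_i=\sum_jM_{ij}X_j$ with
$M_{ij}\in\cO[[X_1,\dots,X_n]]$. Comparing linear terms gives
$M_{ij}(0)=\Omega p^{k-s}e_{ij}$. Let $\Delta\in\cA_k(n)$ be the
function represented by $\det(M_{ij})$. Then
$$
\ord\Delta(0)=n(k-s)+c_1,\qquad\text{where }
c_1:=n\ord\Omega+\ord e .
$$

Suppose that $g(z)\neq0$ and $z\notin p^k\cO_L^n$. Then
$\tau(z)\in p^s\ZZ_p^N$, so by (\ref{eq:Y}) the nonzero vector $t_k(z)$
lies in the kernel of the matrix $(M_{ij}(t_k(z)))$. Hence
$\Delta(z)=0$. This shows that $g\Delta$ vanishes outside $p^k\cO_L^n$.
By Lemma~\ref{lem:lagrange}, $\ord g(0)+n(k-s)+c_1\geq nk$.
\end{proof}

\section{Determinants of torsion points}\label{sec:det}

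Fix a basis of $\cO_L$ over $\ZZ_p$. For $z_1,\dots,z_h\in\cO_L$, write
$D(z_1,\dots,z_h)\in\ZZ_p$ for their determinant with respect to this
basis. The result of this section is the following.

\begin{prop}\label{prop:det}
For every $k\geq1$, the function
$(z_1,\dots,z_h)\mapsto\psi(D(z_1,\dots,z_h)/p^k)$ belongs to
$\cA_k(h)$.
\end{prop}

We prove it by deforming $G$ to an ordinary $p$-divisible group, for
which the statement is the expansion of a determinant along a row. We
use the following facts from \cite[Proposition~1.1 and
Theorem~3.1]{LT2}. Let
$R=W(\overline\FF_p)[[u_1,\dots,u_{h-1}]]$. There are a one-dimensional
formal group $\cG$ over $R$, whose reduction modulo the maximal ideal
has height $h$, and a continuous homomorphism $\rho\colon R\to\cO$, such
that
\begin{itemize}
\item[(a)] there is an isomorphism $\alpha(X)\in\cO[[X]]$ from $G$ to
$\rho_*\cG$;
\item[(b)] modulo $p$, the series $[p]_\cG(X)$ has order exactly $p$ in
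$X$.
\end{itemize}
For (b), recall that $h\geq2$ and that, in the normalization of
\cite{LT2}, the coefficient of $X^p$ is congruent modulo $p$ to a unit
times $u_1$.

Let $\cP\in R[X]$ be the distinguished polynomial of $[p^k]_\cG$. Then
$\cG[p^k]=\Spec R[X]/(\cP)$ is a finite flat commutative group scheme of
order $p^{kh}$ over $R$. As $k$ varies these form a $p$-divisible group
of height $h$, see \cite[\S2.2]{Tate}.

\begin{proof}[Proof of Proposition~\ref{prop:det}]
Let $R'$ be the integral closure of $R$ in a splitting field of
$\cP(X)(X^{p^k}-1)$ over $\Frac R$. It is a normal Noetherian domain,
finite over $R$. Since $\CC_p$ is algebraically closed and $\cO$ is
integrally closed in it, $\rho$ extends to a homomorphism
$\rho\colon R'\to\cO$.

Let $\Gamma=\cG[p^k](R')$ be the group of roots of $\cP$. The polynomial
$\rho(\cP)$ has the $p^{kh}$ distinct roots $\alpha(t_k(z))$, so $\rho$
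maps $\Gamma$ bijectively onto them. We obtain an isomorphism of groups
$$
x\colon\cO_L/p^k\cO_L\to\Gamma\qquad\text{with}\qquad
\rho(x(z))=\alpha(t_k(z)).
$$
In the same way there is a primitive $p^k$-th root of unity
$\zeta\in R'$ with $\rho(\zeta)=\psi(1/p^k)$. Let $\Phi$ be the unique
polynomial over $\Frac R'$, of degree less than $p^{kh}$ in each of
$X_1,\dots,X_h$, such that
\begin{equation}\label{eq:interp}
\Phi(x(z_1),\dots,x(z_h))=\zeta^{D(z_1,\dots,z_h)}
\qquad(z_1,\dots,z_h\in\cO_L).
\end{equation}
It suffices to show that $\Phi$ has coefficients in $R'$, for then
$\rho(\Phi)(\alpha(X_1),\dots,\alpha(X_h))$ represents the function in
the statement. Since $R'$ is normal, it suffices to show that the
coefficients lie in $R'_\fq$ for each prime $\fq$ of height one.

Suppose first that $p\notin\fq$. Then $\cG[p^k]$ is \'etale over
$R'_\fq$, so the roots of $\cP$ are distinct modulo $\fq$. The claim
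follows from Lagrange's interpolation formula.

Now suppose that $p\in\fq$. By going-down, $\fq\cap R$ has height one,
so it equals $pR$. Choose a complete discrete valuation ring $S$, with
algebraically closed residue field, which dominates $R'_\fq$. The ring
$R/pR$ embeds in the residue field of $S$. Hence, by (b), the identity
component of the special fibre of $\cG[p]_S$ has order $p$. So the
connected part of our $p$-divisible group over $S$ has height one. Its
dual is then \'etale by \cite[\S2.3, Proposition~3]{Tate}, and the
connected part is therefore $\mu_{p^\infty}$. The \'etale quotient is
constant. This gives an exact sequence of group schemes over $S$,
$$
0\to\mu_{p^k}\to\cG[p^k]_S\to(\ZZ/p^k\ZZ)^{h-1}\to0 .
$$
The group $\cG[p^k](S)=\Gamma$ has $p^{kh}$ elements, so it maps onto
the last term. As $\Gamma$ is killed by $p^k$, lifting a basis splits
the sequence:
$$
\cG[p^k]_S\cong\mu_{p^k}\times(\ZZ/p^k\ZZ)^{h-1}.
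$$

Write $x(z_i)=(\zeta^{a_i},b_i)$ in this decomposition, with
$a_i\in\ZZ/p^k\ZZ$ and $b_i\in(\ZZ/p^k\ZZ)^{h-1}$. Modulo $p^k$, the
number $D(z_1,\dots,z_h)$ is a fixed unit times the determinant with
columns $(a_i,b_i)$. Expansion along the first row gives
$$
\zeta^{D(z_1,\dots,z_h)}=\prod_{i=1}^h(\zeta^{a_i})^{\gamma_i},
$$
where the exponents $\gamma_i$ depend only on $b_1,\dots,b_h$. The
scheme $\cG[p^k]_S^h$ is a disjoint union of copies of $\mu_{p^k}^h$,
indexed by $(b_1,\dots,b_h)$, and on each copy the right hand side is a
monomial in the coordinates. Thus the values (\ref{eq:interp}) are those
of a regular function on $\cG[p^k]_S^h$, that is, of an element of
$S[X_1,\dots,X_h]/(\cP(X_1),\dots,\cP(X_h))$. By the uniqueness of
$\Phi$, its coefficients lie in $S\cap\Frac R'=R'_\fq$.
\end{proof}

\section{Multiaffine polynomials}\label{sec:multiaffine}

We now describe the polynomials that can be built from determinants. Let
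$\sigma_1,\dots,\sigma_h$ be the automorphisms of $L$ over $\QQ_p$.

\begin{defn}\label{def:multiaffine}
A function $f\colon\cO_L^n\to\QQ_p$ is \emph{multiaffine} if it is an
$L$-linear combination of the functions
$$
\sigma_1(z_{j_1})\,\sigma_2(z_{j_2})\cdots\sigma_h(z_{j_h}),
\qquad j_1,\dots,j_h\in\{0,1,\dots,n\},
$$
where $z_0:=1$.
\end{defn}

\begin{prop}\label{prop:multiaffine}
Let $f$ be multiaffine. For every sufficiently large integer $c_0$, the
function $p^{c_0}f$ takes its values in $\ZZ_p$, and
$z\mapsto\psi(b\,p^{c_0}f(z)/p^k)$ belongs to $\cA_k(n)$ for all
$k\geq1$ and all $b\in\ZZ_p$.
\end{prop}

\begin{proof}
For $J=(j_1,\dots,j_h)$ as in Definition~\ref{def:multiaffine} and
$a\in\cO_L^h$, put
$$
D_{J,a}(z):=D(a_1z_{j_1},\dots,a_hz_{j_h}).
$$
There is $\delta\in L^\times$ such that
$\delta\,D(w_1,\dots,w_h)=\det(\sigma_l(w_i))_{l,i}$ for all
$w_1,\dots,w_h$. Hence $\delta D_{J,a}(z)$ is the determinant of the
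matrix with entries $\sigma_l(a_i)\sigma_l(z_{j_i})$. This determinant
is linear in each of the $h$ vectors $(\sigma_l(a_i))_l$, and as $a_i$
runs over $\cO_L$ these vectors span $L^h$. Replacing the $i$-th vector
by the $i$-th standard basis vector for each $i$, we see that
$\prod_i\sigma_i(z_{j_i})$ lies in the $L$-span of the functions
$D_{J,a}$.

So $f$ is an $L$-linear combination of finitely many $D_{J,a}$. All
these functions, and $f$, take their values in $\QQ_p$. Applying a
$\QQ_p$-linear projection $L\to\QQ_p$, we may therefore take the
coefficients in $\QQ_p$. For large $c_0$, the function $p^{c_0}f$ is
then a $\ZZ_p$-linear combination of the $D_{J,a}$. Consequently
$\psi(b\,p^{c_0}f/p^k)$ is a product of nonnegative integer powers of
the functions $\psi(D_{J,a}/p^k)$. These belong to $\cA_k(n)$ by
Proposition~\ref{prop:det} and Remark~\ref{rem:subst}.
\end{proof}

Multiaffine functions arise from the following geometric condition.

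\begin{defn}\label{def:along}
Let $K$ be a field with algebraic closure $\overline K$, and let $U$ be
a linear subspace of $\overline K{}^N$. A polynomial
$f\in K[x_1,\dots,x_N]$ is \emph{affine along $U$} if, for every
$x\in\overline K{}^N$, the polynomial function $u\mapsto f(x+u)$ on $U$
has degree at most one.
\end{defn}

\begin{ex}\label{ex:along}
A linear form is affine along every subspace. A quadratic form is affine
along $U$ if and only if it vanishes on $U$. The determinant is affine
along the space of matrices supported in a given row.
\end{ex}

\begin{lem}\label{lem:pullback}
Let $U\subset\Qpbar^N$ have a basis $e_1,\dots,e_n$ in $\cO_L^N$, and
let $\tau$ be the map of Proposition~\ref{prop:support} for the matrix
with columns $e_1,\dots,e_n$. If $f\in\QQ_p[x_1,\dots,x_N]$ is affine
along $U$, then $f\circ\tau$ is multiaffine.
\end{lem}

\begin{proof}
Extend each $\sigma_l$ to $\Qpbar$. Since $f$ has coefficients in
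$\QQ_p$, it is affine along each $\sigma_l(U)$. Hence the polynomial
$$
f\Big(\sum_{l=1}^h\sum_{j=1}^nZ_{lj}\,\sigma_l(e_j)\Big)\in L[(Z_{lj})]
$$
has degree at most one in each block $Z_{l1},\dots,Z_{ln}$ of variables.
Its value at $Z_{lj}=\sigma_l(z_j)$ is $f(\tau(z))$.
\end{proof}

\section{A Chevalley theorem modulo prime powers}\label{sec:chevalley}

This section contains the two general theorems of the paper. The first
one plays the role that Chevalley's theorem plays in Lang's argument.

\begin{thm}[Congruences]\label{thm:cong}
Let $f_1,\dots,f_r\in\QQ_p[x_1,\dots,x_N]$ vanish at the origin and be
affine along a subspace $U\subset\Qpbar^N$ of dimension $n\geq1$. There
is a constant $c$ such that, for all positive integers $s,k_1,\dots,k_r$
with
$$
ns>k_1+\dots+k_r+c,
$$
there is $x\in\ZZ_p^N\setminus p^s\ZZ_p^N$ with $\ord f_i(x)\geq k_i$
for $i=1,\dots,r$.
\end{thm}

\begin{thm}[Common zeros]\label{thm:zero}
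Let $K$ be a $p$-adic field, and let $F_1,\dots,F_r$ be forms over $K$
in $N$ variables, of positive degrees $d_1,\dots,d_r$. Suppose that they
are all affine along a subspace $U\subset\overline K{}^N$ with
$$
\dim U>d_1+\dots+d_r .
$$
Then they have a common zero in $K^N\setminus\{0\}$.
\end{thm}

Note that no condition is imposed on the field of definition of $U$.

\subsection*{Proof of Theorem~\ref{thm:cong}}
Choose a finite Galois extension $L\neq\QQ_p$ of $\QQ_p$ such that $U$
has a basis in $\cO_L^N$. Let $\tau$ be as in Lemma~\ref{lem:pullback},
and let $c_1$ be given by Proposition~\ref{prop:support}. The functions
$f_i\circ\tau$ are multiaffine. Choose $c_0\geq0$ as in
Proposition~\ref{prop:multiaffine} for all of them, and put
$c:=rc_0+c_1$.

Given $s,k_1,\dots,k_r$, put $\ell_i:=k_i+c_0$ and
$k:=\max(s,\ell_1,\dots,\ell_r)$, and consider
$$
g(z):=\prod_{i=1}^r\ \sum_{b=0}^{p^{\ell_i}-1}
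\psi\Big(\frac{b\,p^{c_0}f_i(\tau(z))}{p^{\ell_i}}\Big),
\qquad z\in\cO_L^n .
$$
Each term belongs to $\cA_k(n)$, by Proposition~\ref{prop:multiaffine}
applied with $bp^{k-\ell_i}$ in place of $b$. Hence $g\in\cA_k(n)$. By
orthogonality of characters, $g(z)=p^{\ell_1+\dots+\ell_r}$ if
$\ord f_i(\tau(z))\geq k_i$ for all $i$, and $g(z)=0$ otherwise. In
particular
$$
\ord g(0)=k_1+\dots+k_r+rc_0 .
$$
If there is no $x$ as in the theorem, then $g$ vanishes at every $z$
with $\tau(z)\notin p^s\ZZ_p^N$. Proposition~\ref{prop:support} then
gives $\ord g(0)\geq ns-c_1$, that is, $ns\leq k_1+\dots+k_r+c$. \qed

\subsection*{Proof of Theorem~\ref{thm:zero}}
First let $K=\QQ_p$, and suppose that there is no common nontrivial
zero. Since $\ZZ_p^N\setminus p\ZZ_p^N$ is compact, there is an integer
$b\geq0$ such that each $y$ in this set satisfies $\ord F_i(y)<b$ for
some $i$. Put $k_i:=d_is+b$. As $\dim U>\sum d_i$, the inequality of
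Theorem~\ref{thm:cong} holds for large $s$. We obtain $x=p^jy$, with
$j<s$ and $y\in\ZZ_p^N\setminus p\ZZ_p^N$, such that
$$
\ord F_i(y)=\ord F_i(x)-d_ij\geq d_i(s-j)+b\geq b
$$
for all $i$. This contradicts the choice of $b$.

Now let $K\subset\Qpbar$ have degree $\nu$ over $\QQ_p$, with basis
$\beta_1,\dots,\beta_\nu$. On the $\QQ_p$-vector space $K^N$ consider
the $r\nu$ forms $\Tr_{K/\QQ_p}(\beta_lF_i)$. They have the same common
zeros as the $F_i$, and the sum of their degrees is $\nu\sum d_i$. The
embeddings $\sigma\colon K\to\Qpbar$ identify
$K^N\otimes_{\QQ_p}\Qpbar$ with $\bigoplus_\sigma\Qpbar^N$, and on this
space
$$
\Tr_{K/\QQ_p}(\beta_lF_i)\big((x_\sigma)_\sigma\big)
=\sum_\sigma\sigma(\beta_l)\,F_i^\sigma(x_\sigma).
$$
Extend each $\sigma$ to an automorphism of $\Qpbar$. Then $F_i^\sigma$
is affine along $\sigma(U)$. So the sum is affine along
$\bigoplus_\sigma\sigma(U)$, which has dimension
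$\nu\dim U>\nu\sum d_i$. The case already proved applies. \qed

\section{Applications to Artin's conjecture}\label{sec:artin}

Fix a $p$-adic field $K$ and a field extension $E/K$ of degree $d$. For
a field $M$ containing $K$, put $E_M:=E\otimes_KM$. Call a form $F$ on
the $M$-vector space $E_M^m$ \emph{norm-homogeneous} if
$F(\lambda x)=\Nm_{E_M/M}(\lambda)F(x)$ for all $\lambda\in E_M$ and
$x\in E_M^m$. Since $M$ is infinite, this is a polynomial identity. In
coordinates coming from a $K$-basis of $E$, it is a system of $K$-linear
conditions on the coefficients of $F$. Thus the norm-homogeneous forms
over $M$ are the $M$-linear combinations of those over $K$.

For $i\geq1$, say that $M$ has property $(\mathrm N_i)$ if, whenever
$dm>rd^i$, any $r$ norm-homogeneous forms on $E_M^m$ have a common
nontrivial zero. This is Lang's condition $C_i$ for systems, restricted
to our class of forms. The following theorem contains
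Theorem~\ref{thm:artin}.

\begin{thm}\label{thm:fields}
Let $M$ be an extension of $K$ of transcendence degree $n\geq0$.
\begin{itemize}
\item[(i)] The field $M$ has property $(\mathrm N_{n+2})$, and so does
its completion with respect to any discrete valuation.
\item[(ii)] If $M=K(T_1,\dots,T_n)$ and $dm=rd^{n+2}$, then there are
$r$ norm-homogeneous forms on $E_M^m$ with no common nontrivial zero.
\end{itemize}
\end{thm}

\begin{proof}
(i) We begin with $M=K$. The $d$ embeddings of $E$ in $\overline K$
identify $E\otimes_K\overline K$ with $\overline K{}^d$, and
$E^m\otimes_K\overline K$ with $(\overline K{}^m)^d$. The polynomial
identity (\ref{eq:normhom}) becomes
$$
F(\lambda_1x^{(1)},\dots,\lambda_dx^{(d)})
=\lambda_1\cdots\lambda_d\,F(x^{(1)},\dots,x^{(d)}).
$$
So $F$ is linear in each block $x^{(l)}$. In particular it is affine
along the first summand $U=\overline K{}^m$. If $dm>rd^2$, then
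$\dim U>rd$, and Theorem~\ref{thm:zero} gives a common nontrivial zero.
Thus $K$ has property $(\mathrm N_2)$.

The remaining steps are those of Lang \cite{Lang} and Greenberg
\cite{Gre}; we check that they preserve norm-homogeneity. Suppose that a
field $M\supset K$ has property $(\mathrm N_i)$.

Let $M'/M$ have finite degree $\nu$. A basis of $M'$ over $M$ identifies
$E_{M'}^m$ with $E_M^{m\nu}$ as an $E_M$-module. The $\nu$ coordinates
of a norm-homogeneous form over $M'$ are norm-homogeneous over $M$,
because norms of elements of $E_M$ lie in $M$. Both $m$ and $r$ are
multiplied by $\nu$, so $M'$ has property $(\mathrm N_i)$. Hence so does
every algebraic extension of $M$.

Next take $r$ norm-homogeneous forms over $M(T)$, with $dm>rd^{i+1}$. We
may suppose that their coefficients are polynomials in $T$ of degree at
most $a$. Substitute $x=\sum_{j=0}^sx_jT^j$ with $x_j\in E_M^m$. The
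coefficients of the powers of $T$ are $r(ds+a+1)$ norm-homogeneous forms
on $E_M^{m(s+1)}$. For large $s$ we have $dm(s+1)>r(ds+a+1)d^i$, so they
have a common nontrivial zero. Thus $M(T)$ has property
$(\mathrm N_{i+1})$. Together with the previous step, this proves the
first assertion.

Finally let $\widehat M$ be the completion of $M$ at a discrete
valuation, with uniformizer $\pi$. Take $r$ norm-homogeneous forms over
$\widehat M$ with integral coefficients, where $dm>rd^i$. By the remark
at the start of this section, for every $j$ they are congruent modulo
$\pi^j$ to norm-homogeneous forms over $M$. Hence they have a primitive
common zero modulo $\pi^j$. By Greenberg's theorem
\cite[Theorem~1]{Gre}, for a fixed system of polynomials over a complete
discrete valuation ring and for large $j$, every zero modulo $\pi^j$ is
congruent modulo $\pi$ to an exact zero. So $\widehat M$ has property
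$(\mathrm N_i)$.

(ii) Let $B$ be a central division algebra of degree $d$ over $K$. Every
extension of $K$ of degree $d$ embeds in $B$, see
\cite[Chapter~XIII, \S3]{Serre}. So $B$ is a left $E$-vector space of
dimension $d$. Its reduced norm satisfies
$\Nrd(\lambda x)=\Nm_{E/K}(\lambda)\Nrd(x)$ and has no nontrivial zero.
If a norm-homogeneous form $F$ has no nontrivial zero over a field $M$,
then $\sum_{j=0}^{d-1}T^jF(x_j)$ is norm-homogeneous and has none over
$M(T)$, since its nonzero terms have distinct $T$-adic orders modulo
$d$. By induction we obtain a norm-homogeneous form in $d^{n+2}$
variables over $K(T_1,\dots,T_n)$ with no nontrivial zero. Take $r$
copies of it in disjoint sets of variables.
\end{proof}

We record two consequences. The first concerns arbitrary linear systems
of hypersurfaces, and the second the systems that attain Artin's bound.

\begin{cor}\label{cor:linsys}
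Let $V$ be a subspace of codimension $r$ in the space of forms of degree
$d$ in $T_1,\dots,T_m$ over $K$. If $m>rd$, then $V$ contains the norm
from $E$ to $K$ of a nonzero linear form over $E$.
\end{cor}

\begin{proof}
Let $V$ be defined by the linear functionals $\phi_1,\dots,\phi_r$.
Apply Theorem~\ref{thm:artin} to the forms
$x\mapsto\phi_i\big(\Nm_{E/K}(x_1T_1+\dots+x_mT_m)\big)$ on $E^m$.
\end{proof}

\begin{cor}\label{cor:surj}
If $m=rd$ and the norm-homogeneous forms $F_1,\dots,F_r$ on $E^m$ have
no common nontrivial zero, then $(F_1,\dots,F_r)\colon E^m\to K^r$ is
surjective.
\end{cor}

\begin{proof}
Let $b\in K^r$. By Theorem~\ref{thm:artin}, the forms
$F_i(x)-b_i\Nm_{E/K}(y)$ on $E^{m+1}$ have a common nontrivial zero
$(x,y)$. The hypothesis forces $y\neq0$, and then $F_i(y^{-1}x)=b_i$ for
all $i$.
\end{proof}

\begin{rem}\label{rem:limits}
The inequality in Theorem~\ref{thm:zero} is sharp for all
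$d_1,\dots,d_r$. Indeed, take reduced norms of central division algebras
of these degrees, in disjoint sets of variables. They have no common
nontrivial zero, and by Example~\ref{ex:along} they are affine along a
subspace of dimension $\sum d_i$.

On the other hand, the existence of a large $U$ is a real restriction. A
form of degree $d$ which is affine along $U$ vanishes there to order at
least $d-1$, so for $d\geq3$ and $U\neq0$ it is singular. For a general
system of $r$ quadratic forms in $N$ variables, a count of parameters
gives $\dim U\leq2N/(r+2)$, so Theorem~\ref{thm:zero} applies only when
$N$ is at least of order $r^2$. The method as it stands therefore does
not reach Artin's bound for arbitrary systems.
\end{rem}

\end{document}
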